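\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\mc}{\mathcal}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ps}{\mathsf{p}}
\allowdisplaybreaks

\begin{document}
\title{State Leakage and Strong Coordination:\\ The Exact Region for Causal Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Treust and Bloch characterized the trade-off between message rate, state leakage and empirical coordination over a channel whose state is known causally at the encoder. We determine this trade-off under strong coordination, together with the exact rate of common randomness, and we prove an exponential strong converse. The result extends to feedback and to strictly causal encoding, where it closes a gap left open by Cervia, Luzzi, Le Treust and Bloch. We then disprove the two natural extensions of the formula to larger classes of encoders. An encoder that remembers its own random inputs can leak less than the formula predicts, by an arbitrarily large factor. For non-causal encoders, a code of length two achieves a distribution outside the hybrid-coding region of Cuff and Schieler.
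\end{abstract}

\section{Introduction}

An encoder that observes the state of a channel, as in Shannon's model~\cite{Shannon}, influences what the receiver learns about that state. It may try to hide the state~\cite{MS}, to reveal it~\cite{KSC}, or to help the receiver estimate it~\cite{CKM}. Coordination~\cite{CPC} gives a common language for such goals. Under \emph{empirical} coordination, the joint histogram of states, signals and actions must approach a target distribution. Under \emph{strong} coordination, the law of the sequences themselves must approach the i.i.d.\ law in total variation, which in general requires common randomness~\cite{Cuff}.

For causal encoders, empirical coordination was characterized by Cuff and Schieler~\cite{CS}. Le Treust and Bloch~\cite[Theorem II.3]{LB} added a message and a prescribed state leakage, and their theorem is our starting point. Recent work on empirical coordination treats Markov channels~\cite{ZLO} and finite blocklengths~\cite{MCL}. Less is known about strong coordination of signals and actions over a noisy channel. For strictly causal encoders, Cervia \emph{et al.}~\cite{CLLB} gave inner and outer bounds that differ in the rate of common randomness, and asked to close the gap. For non-causal encoders, both the strong and the empirical problem are open~\cite{CLLB2,LeTreust}, and the general inner bound comes from hybrid coding~\cite[Theorem 1]{CS}.

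Our contributions are the following.
\begin{itemize}
\item We strengthen the theorem of~\cite{LB} from empirical to strong coordination and find the exact rate of common randomness (Theorem~\ref{th:main}). The best probability of success tends exponentially to one on the region, boundary included, and exponentially to zero outside it. This also gives a strong converse for the original problem (Corollary~\ref{cor:emp}).
\item We extend the result to feedback and to strictly causal encoding (Theorem~\ref{th:gen}). This solves the problem of~\cite{CLLB}, and shows that neither bound given there is tight (Corollary~\ref{cor:sc} and Example~\ref{ex:bsc}).
\item We show that the leakage formula fails for encoders that remember their random inputs (Theorem~\ref{th:memory}), and that hybrid coding is not optimal for non-causal encoders (Theorem~\ref{th:noncausal}). We do not determine the exact regions in these two cases.
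\end{itemize}

The block structure of our code and the auxiliary variables of our converse come from~\cite{CKM,CS,LB}. We also use soft covering~\cite{HV,Cuff}, the likelihood encoder~\cite{SCP}, and sampling by exponential clocks~\cite{LEG}. The converse builds on the change of measure of Tyagi and Watanabe~\cite{TW} and on the asymptotic Markov chains of~\cite{HWS}. An exponential strong converse in total variation was previously obtained for Wyner's common information~\cite{YT}.

Section~\ref{sec:model} contains the model and the main result, Section~\ref{sec:ext} the extensions, and Section~\ref{sec:limits} the two counterexamples. The proofs are in Appendices~\ref{app:ach}--\ref{app:noncausal}.

\section{Problem formulation and main result}\label{sec:model}

\subsection{Notation}
All alphabets are finite and logarithms are in base two. We write $[k]=\{1,\dots,k\}$, $Y_i^n=(Y_i,\dots,Y_n)$ and $Y^n=Y_1^n$. The set of distributions on $\mc X$ is $\Delta(\mc X)$, and $Q^{\otimes n}$ is the $n$-fold product of $Q$. The binary entropy is $h_b$, and $p*q=p(1-q)+q(1-p)$. Markov chains are written $X-Y-Z$. Unless stated otherwise, $W$ stands for the pair $(W_1,W_2)$.

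\subsection{System model}
The states are i.i.d.\ with law $P_S$ and the channel $\mc T_{Y|XS}$ is memoryless. The message $M$ and the common randomness $C$ are uniform, and $M$, $C$, $S^n$ are independent. Fix $\sR,\sE,\sR_0\ge0$ and a target distribution $Q_Z$ for $Z=(S,X,Y,V)$.

\begin{definition}
An $(n,\varepsilon)$-code consists of sets $\mc M,\mc C$ with $\log|\mc M|\ge n(\sR-\varepsilon)$ and $\log|\mc C|\le n(\sR_0+\varepsilon)$, encoding functions $f_i:\mc M\times\mc C\times\mc S^i\to\Delta(\mc X)$, a decoder $\hat M=g(Y^n,C)$, and an action function $h:\mc Y^n\times\mc C\to\Delta(\mc V^n)$. It induces the law
\begin{equation}\label{eq:law}
P=P_MP_C\prod_{i=1}^n\big[P_{S_i}f_{X_i|MCS^i}\mc T_{Y_i|X_iS_i}\big]\,h_{V^n|Y^nC}.
\end{equation}
\end{definition}

For $|\mc C|=1$ this is the model of~\cite{LB}. We define the realized leakage and its mean by
\begin{equation}\label{eq:Lambda}
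\Lambda=H(S)+\frac1n\log P(S^n|Y^n,C),\qquad \E[\Lambda]=\frac1nI(S^n;Y^n,C).
\end{equation}
Throughout, $\ell=\lceil(1-\varepsilon)n\rceil$.

\begin{definition}\label{def:ach}
The tuple $(\sR,\sE,\sR_0,Q_Z)$ is achievable if, for every $\varepsilon>0$ and all large $n$, some $(n,\varepsilon)$-code satisfies
\[
P(\hat M\ne M)\le\varepsilon,\qquad |\E[\Lambda]-\sE|\le\varepsilon,\qquad \|P_{Z^\ell}-Q_Z^{\otimes\ell}\|_1\le\varepsilon .
\]
\end{definition}

As in~\cite{CLLB}, a vanishing fraction of the symbols is left uncoordinated. This is unavoidable: $S_n$ influences a single output, so it cannot be reproduced reliably over a noisy binary symmetric channel.

To state a strong converse we combine the three criteria. Let $\mc G=\{\hat M=M,\ |\Lambda-\sE|\le\varepsilon\}$. The \emph{success probability} of a code is
\begin{equation}\label{eq:p}
\ps=\sum_{z^\ell}\min\big\{P(\mc G,Z^\ell=z^\ell),\,Q_Z^{\otimes\ell}(z^\ell)\big\}.
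\end{equation}
It is the largest probability, over all couplings with an i.i.d.\ target sequence, that $\mc G$ occurs and $Z^\ell$ equals that sequence. With $\nu=\frac12\|P_{Z^\ell}-Q_Z^{\otimes\ell}\|_1$, we have
\begin{equation}\label{eq:pbounds}
\max\{P(\mc G^c),\nu\}\le1-\ps\le P(\mc G^c)+\nu .
\end{equation}

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $\mc R$ be the set of tuples $(\sR,\sE,\sR_0,Q_Z)$ for which some distribution
\begin{equation}\label{eq:fact}
P_S\,Q_{W_1}\,Q_{W_2|SW_1}\,Q_{X|SW_1}\,\mc T_{Y|XS}\,Q_{V|W_1W_2Y}
\end{equation}
with marginal $Q_Z$ satisfies
\begin{align}
I(S;W_1,W_2,Y)\le\sE&\le H(S),\label{eq:m1}\\
\sR+\sE&\le I(W_1,S;Y),\label{eq:m2}\\
\sR_0&\ge\sE-I(S;Y)+I(W_1,W_2;X,V|S,Y).\label{eq:m3}
\end{align}
\begin{itemize}
\item[(a)] A tuple is achievable if and only if it belongs to $\mc R$.
\item[(b)] If it belongs to $\mc R$, then for every $\varepsilon>0$ there is $\gamma>0$ such that, for all large $n$, some $(n,\varepsilon)$-code has $\ps\ge1-2^{-\gamma n}$.
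\item[(c)] Otherwise, there are $\varepsilon,\gamma>0$ such that, for all large $n$, every $(n,\varepsilon)$-code has $\ps\le2^{-\gamma n}$.
\end{itemize}
The set $\mc R$ is unchanged if one requires $|\mc W_1|,|\mc W_2|\le|\mc Z|+6$.
\end{theorem}

Theorem~\ref{th:main} is deduced from Theorem~\ref{th:gen} in Appendix~\ref{app:deduce}. The code assigns an independent tree of codewords to each pair $(C,M)$, and the states select a path in that tree. The path is a deterministic function of the states, because \eqref{eq:law} does not let the encoder store a random choice. A short hash of the message and the path, sent during the uncoordinated symbols, lets us reach the boundary of $\mc R$ without perturbing the target.

Inequalities \eqref{eq:m1} and \eqref{eq:m2} are those of~\cite{LB}. Hence, with enough common randomness, strong coordination costs nothing in rate or leakage, in agreement with~\cite[Conjecture 1]{CPC}. Inequality \eqref{eq:m3} gives the amount needed. For fixed auxiliary variables, each additional bit of leakage costs one bit of message and one bit of common randomness.

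\subsection{Special case of empirical coordination}

Let $\mc G'$ be the event that $\mc G$ occurs and the empirical distribution of $Z^n$ is within $\varepsilon$ of $Q_Z$ in $\ell_1$-distance.

\begin{corollary}\label{cor:emp}
For codes with $|\mc C|=1$, statements (b) and (c) hold with $P(\mc G')$ in place of $\ps$, for the region of triples $(\sR,\sE,Q_Z)$ defined by \eqref{eq:fact}--\eqref{eq:m2}.
\end{corollary}

\section{Extensions to more general scenarios}\label{sec:ext}

\subsection{Feedback and strictly causal encoding}

Let the channel $\mc T_{YF|XS}$ have a second output $F$, which is fed back. A causal encoder draws $X_i$ given $(M,C,S^i,F^{i-1})$, and a strictly causal encoder draws it given $(M,C,S^{i-1},F^{i-1})$. Put
\[
A=(S,F),\qquad U=(S,X,Y,F),\qquad Z=(U,V).
\]
Let $\mathbb L$ be the set of laws of $U$ of the form $P_SQ_{X|S}\mc T$ in the causal case, and $P_SQ_X\mc T$ in the strictly causal case. The leakage now concerns everything that the encoder observes:
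\[
\Lambda=H_Q(A)+\frac1n\log P(A^n|Y^n,C),
\]
where $H_Q$ is computed under the target. The other definitions are unchanged.

\begin{theorem}\label{th:gen}
In either case, all conclusions of Theorem~\ref{th:main} hold when $\mc R$ is the set of tuples for which some distribution
\begin{equation}\label{eq:gfact}
Q_{W_1}\,Q_{U|W_1}\,Q_{W_2|AW_1}\,Q_{V|WY},\qquad Q_{U|W_1=w_1}\in\mathbb L\ \text{ for all }w_1,
\end{equation}
with marginal $Q_Z$ satisfies
\begin{equation}\label{eq:gen}
\sE=I(A;W,Y),\qquad \sR\le I(W;Y)-I(W_2;A|W_1),\qquad \sR_0\ge I(W;Z|Y).
\end{equation}
\end{theorem}

Achievability is proved in Appendix~\ref{app:ach} and the converse in Appendix~\ref{app:conv}.

\begin{remark}
If $F$ is a function of $(S,Y)$, as with perfect feedback, then $P(A^n|Y^n,C)=P(S^n|Y^n,C)$. The theorem then also characterizes the leakage about the state alone, which is $I(S;W,Y)$.
\end{remark}

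\begin{remark}
The strictly causal formula of~\cite[Theorem V.2]{LB} corresponds to $W_1=X$, and its converse takes the encoder to be deterministic. Stochastic encoders need a general $W_1$: over the channel $Y=X\oplus S$, uniformly random inputs leak nothing.
\end{remark}

\subsection{Common randomness for arbitrary randomized encoders}

Any encoder with private randomness can be simulated by drawing $X_i$ from its conditional law given the encoder's observations and $X^{i-1}$. Thus the choice $F=X$ covers all randomized encoders.

\begin{corollary}\label{cor:sc}
Consider a strictly causal encoder with unrestricted private randomness, with no message and no leakage constraint. The least rate of common randomness for strong coordination is
\begin{equation}\label{eq:R0}
\min I(W_1,W_2;S,X,V|Y),
\end{equation}
where the minimum is over the distributions $P_SQ_{W_1}Q_{X|W_1}\mc T_{Y|XS}Q_{W_2|SXW_1}Q_{V|WY}$ with the target marginal and $I(W_2;S,X|W_1)\le I(W;Y)$. If there is no such distribution, the target is not achievable. For a causal encoder, replace $Q_{X|W_1}$ by $Q_{X|SW_1}$.
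\end{corollary}

For a channel $\mc T_{Y|X}$, this is the problem of~\cite[Theorem 1]{CLLB}. The bounds there use a single auxiliary variable $W$, with law $P_SQ_XQ_{W|SX}\mc T_{Y|X}Q_{V|WY}$ and $I(W;S|X)\le I(X;Y)$. The outer bound is $I(W;S,X,V|Y)$, and the inner bound exceeds it by $H(X|W,Y)$.

\begin{example}\label{ex:bsc}
Let $p,q\in(0,\frac12)$. Take a binary symmetric channel with crossover probability $p$ and a source with $H(S)=1-h_b(p*q)$. In the target, $X$ is uniform and independent of $S$, and $V=S$. Then \eqref{eq:R0} equals $1-h_b(q)$. This lies strictly between the outer bound $1-h_b(p*q)$ and the inner bound $1-h_b(p*q)+h_b(p)$ of~\cite{CLLB}.
\end{example}

\section{Limits of the single-letter formula}\label{sec:limits}

One would like Theorem~\ref{th:main} to hold with no restriction on the encoder. There are two restrictions in \eqref{eq:law}: the encoder forgets its random inputs, and it is causal. If either is dropped, the natural formula is false, even for empirical coordination without common randomness.

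\subsection{Encoders that remember their inputs}

With $F=X$, Theorem~\ref{th:gen} measures the leakage about $(S,X)$. For the leakage about $S$ alone, the natural candidate keeps the rate constraint of \eqref{eq:gen} and requires $\sE\ge I(S;W,Y)$.

\begin{theorem}\label{th:memory}
For every $\kappa>0$, there are a state distribution, a channel, a target $Q_{SXYV}$ and $\sE>0$ with the following properties.
\begin{itemize}
\item[(i)] A causal encoder that remembers its past inputs achieves empirical coordination with $\frac1nI(S^n;Y^n)\to\sE$.
\item[(ii)] If $W=(W_1,W_2)$ is jointly distributed with the target variables so that $W_1$ is independent of $S$, $V-(W,Y)-(S,X)$, and $I(W_2;S,X|W_1)\le I(W;Y)$, then $I(S;W,Y)>\kappa\sE$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:memory}. The encoder uses one private bit to mask a whole frame of symbols. That private randomness can help in hiding a state was observed in a different model in~\cite{WW}.

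\begin{remark}
Conditions \eqref{eq:fact}--\eqref{eq:m2} imply the hypotheses of (ii), so memory can reduce the least leakage by an unbounded factor. The noisy-feedback formula of~\cite[Theorem IV.4]{LB} also implies them whenever the feedback contains $X$. The converse part of that theorem is therefore false as stated. This remains so for deterministic encoders, since a fair bit can be appended to the feedback. The main theorem of~\cite{LB} is not affected.
\end{remark}

\subsection{Non-causal encoding}

If $W_1$ may depend on $S$, the two auxiliary variables merge into one. At $\sR=0$ the rate constraint becomes $I(W;S)\le I(W;Y)$, which is the hybrid-coding bound of~\cite[Theorem 1]{CS}.

\begin{theorem}\label{th:noncausal}
There are a source $P_S$, a channel $\mc T_{Y|X}$ and a target $Q_{SXYV}$ with the following properties.
\begin{itemize}
\item[(i)] Repeating a deterministic non-causal code of length two achieves empirical coordination.
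\item[(ii)] Every distribution $P_SQ_{WX|S}\mc T_{Y|X}Q_{V|WY}$ with marginal $Q_{SXYV}$ has $I(W;Y)<I(W;S)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:noncausal}, where the channel is a pair of erasure channels. A two-letter gain over Marton's bound for the broadcast channel was recently found in~\cite{HLL}.

\appendices

\section{Achievability proof of Theorem~\ref{th:gen}}\label{app:ach}

A quantity is called \emph{negligible} if it is at most $2^{-\gamma n}$ for some $\gamma>0$ and all large $n$. By Chernoff's bound, an average of linearly many bounded i.i.d.\ variables deviates from its mean by a fixed amount with negligible probability. We use two standard lemmas.

\begin{lemma}[Soft covering]\label{lem:cover}
Let $P_1,\dots,P_L$ be i.i.d.\ random distributions on a finite set, and let $G$ have law $P_1$ given $P_1$. For every distribution $Q$ and every $\Gamma>0$,
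\[
\E\Big\|\frac1L\sum_{l}P_l-\E P_1\Big\|_1\le2\,\prob\big(P_1(G)>\Gamma Q(G)\big)+\sqrt{\Gamma/L}.
\]
\end{lemma}
\begin{IEEEproof}
Let $P_l'(g)=P_l(g)\mathbf 1\{P_l(g)\le\Gamma Q(g)\}$. The parts $P_l-P'_l$ contribute at most the first term. The variance of $\frac1L\sum_lP'_l(g)$ is at most $\Gamma Q(g)\E P_1(g)/L$. Sum the square roots and apply the Cauchy--Schwarz inequality.
\end{IEEEproof}

\begin{lemma}\label{lem:guess}
For $(G,G')\sim P$, any kernel $\Psi$ and any $x>0$, the event $\{P(G|G')<2^{-x}\Psi(G|G')\}$ has probability at most $2^{-x}$.
\end{lemma}
\begin{IEEEproof}
Its probability is at most $\sum_{g,g'}P(g')2^{-x}\Psi(g|g')$.
\end{IEEEproof}

Fix $\varepsilon>0$ and a distribution $Q$ satisfying \eqref{eq:gfact} and \eqref{eq:gen}. Put $J=I(W_2;A|W_1)$ and $\bar\sR=I(W;Y)-J\ge\sR\ge0$. The chain $W_2-(W_1,A)-U$ gives $H(U|W_1)=H(U|W)+J$ and $H(A,Y|W_1)=H(A,Y|W)+J$. Together with $V-(W,Y)-U$, this yields
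\begin{align}
H(Z)-H(U|W_1)-H(V|W,Y)&=\bar\sR+I(W;Z|Y),\label{eq:id1}\\
\bar\sR+H(A,Y|W_1)-H(Y)&=H(A|W,Y).\label{eq:id2}
\end{align}

Until Appendix~\ref{app:zero}, assume that two laws in $\mathbb L$ have different $Y$-marginals. Using them as input letters gives a memoryless channel of capacity $C^\star>0$.

\subsection{Random coding}

Choose a small $\theta\in(0,\varepsilon)$. Then choose $\delta\in(0,\theta)$ and an integer $B$ such that
\[
\rho:=3\delta+J/B<\theta C^\star/2 .
\]
Let $t=\lceil(1-\theta)n/B\rceil$ and $N=Bt$, so that $\ell\le N\le n$ for large $n$. The first $N$ symbols form $B$ blocks of length $t$, written in boldface. The remaining symbols form the tail. Take
\[
|\mc M|=\lceil2^{N\bar\sR}\rceil,\qquad|\mc C|=\lceil2^{N(\sR_0+2\delta)}\rceil,\qquad|\mc K|=\lceil2^{t(J+\delta)}\rceil .
\]
For small $\theta$ and large $n$, these sizes are those of an $(n,\varepsilon)$-code.

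\textbf{Codebook.} For each $(c,m)$, independently, draw the following tree. For every $b\in[B]$ and $k^{b-1}\in\mc K^{b-1}$, draw $\mathbf w_1(c,m,k^{b-1})\sim Q_{W_1}^{\otimes t}$. For every $k_b\in\mc K$, draw $\mathbf w_2(c,m,k^b)$ from $Q_{W_2|W_1}^{\otimes t}$ given that word, and draw an independent exponential variable $\xi(c,m,k^b)$ of mean one, called a clock. Finally, draw independent hashes $\lambda(m,k^B)$, uniform on a set of size $\lceil2^{N\rho}\rceil$.

\textbf{Encoder.} In block $b$, the encoder uses the word $\mathbf w_1=\mathbf w_1(C,M,K^{b-1})$ and realizes the law $Q_{U|W_1}\in\mathbb L$ symbol by symbol. At the end of the block it sets
\begin{equation}\label{eq:race}
K_b=\arg\min_{k\in\mc K}\frac{\xi(C,M,K^{b-1},k)}{Q^{\otimes t}_{A|W}\big(\mathbf A_b\,|\,\mathbf w_1,\mathbf w_2(C,M,K^{b-1},k)\big)},
\end{equation}
with ties broken by a fixed rule. Let $W^N$ be the sequence of codewords along the selected path. In the tail, the encoder sends $\lambda(M,K^B)$ with a channel code. Its rate is bounded away from $C^\star$, so its maximal error probability can be made negligible~\cite{CK}. For a fixed codebook, $K^b$ is a function of $(C,M,A^{bt})$. Hence the encoder is admissible.

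\textbf{Decoder.} The decoder recovers the hash. It then looks for the unique pair $(m,k^B)$ with this hash whose codewords satisfy, in every block $b$,
\begin{equation}\label{eq:test}
Q^{\otimes t}_{Y|W}(\mathbf Y_b|\mathbf w_{1,b},\mathbf w_{2,b})\ge2^{t(I(W;Y)-\delta)}Q_Y^{\otimes t}(\mathbf Y_b).
\end{equation}
If there is no such unique pair, it takes a fixed one. This defines $\hat M$ and $\hat W^N$. For $i\le N$ it draws $V_i$ from $Q_{V|WY}(\cdot|\hat W_i,Y_i)$. The remaining actions are arbitrary.

\subsection{Comparison with an ideal distribution}

Let $\prob$ be the joint law of the codewords, the hashes and $(C,M,K^B,U^N)$, with the clocks averaged out. Define $\bar\prob$ by drawing $K^B$ uniformly, independently of the codebook and of $(C,M)$, and then drawing $U^N$ from $Q_{U|W}^{\otimes N}$ given $W^N$. Under $\bar\prob$, the pairs $(W_i,U_i)$ are i.i.d.\ with law $Q$.

Compare the two conditional laws of $(K_b,\mathbf U_b)$ given the codewords and the past. The clocks of level $b$ are independent of the past. So under $\prob$, the conditional probability of $K_b=k$ given $\mathbf A_b$ is proportional to the denominator in \eqref{eq:race}. The same is true under $\bar\prob$, by Bayes' rule. Under both laws, $\mathbf U_b$ given $(\mathbf A_b,K_b)$ has law $Q_{U|AW_1}^{\otimes t}$. The distance between the two kernels is therefore the distance between the two laws of $\mathbf A_b$:
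\[
\Big\|\frac1{|\mc K|}\sum_kQ^{\otimes t}_{A|W}\big(\cdot\,|\mathbf w_1,\mathbf w_2(C,M,K^{b-1},k)\big)-Q^{\otimes t}_{A|W_1}(\cdot\,|\mathbf w_1)\Big\|_1 .
\]
Its mean under $\bar\prob$ is negligible, by Lemma~\ref{lem:cover} applied given $\mathbf w_1$ with $\Gamma=2^{t(J+\delta/2)}$. Replacing the $B$ kernels one at a time shows that $\|\prob-\bar\prob\|_1$ is negligible. We may thus evaluate under $\bar\prob$ any event that does not involve the clocks.

\subsection{Expected error probability}

Under $\bar\prob$, the true pair fails \eqref{eq:test} with negligible probability. A pair of codewords independent of $\mathbf Y_b$ passes it with probability at most $2^{-t(I(W;Y)-\delta)}$, by Markov's inequality. Hence the expected number of accepted pairs with $m\ne M$ is at most
\[
|\mc M||\mc K|^B\,2^{-N(I(W;Y)-\delta)}2^{-N\rho}\le2^{B+1}2^{-N\delta}.
\]
If $m=M$ and $k^B$ first differs from $K^B$ at level $b$, its codewords in blocks $b+1,\dots,B$ are independent of $Y^N$. Since $J\le I(W;Y)$, the expected number of such accepted pairs is at most
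\[
|\mc K|^{B-b+1}\,2^{-t(B-b)(I(W;Y)-\delta)}2^{-N\rho}\le2^B2^{tJ+2N\delta-N\rho}=2^B2^{-N\delta}.
\]
So $(\hat M,\hat W^N)=(M,W^N)$ except with negligible probability.

\subsection{Strong coordination}

Up to a negligible error, we may suppose that $V^N$ is drawn using $W^N$ instead of $\hat W^N$. For a fixed codebook, the law of $Z^N$ given $(C,M)=(c,m)$ is then
\[
P_{c,m}(z^N)=\prod_{i=1}^NQ(u_i|w_{1,i})\,Q(v_i|w_i,y_i),
\]
where $w^N$ is the path selected by $a^N$ in the tree of $(c,m)$. The random distributions $P_{c,m}$ are i.i.d. By the comparison with $\bar\prob$, their mean is at negligible distance from $Q_Z^{\otimes N}$. Moreover,
\[
\log\frac{P_{C,M}(Z^N)}{Q_Z^{\otimes N}(Z^N)}=\sum_{i=1}^N\log\frac{Q(U_i|W_{1,i})\,Q(V_i|W_i,Y_i)}{Q(Z_i)} .
\]
The right side depends only on $(W^N,Z^N)$. Under $\bar\prob$ its terms are i.i.d., and by \eqref{eq:id1} their mean is at most $\bar\sR+\sR_0$. Apply Lemma~\ref{lem:cover} with $L=|\mc C||\mc M|$ and $\Gamma=2^{N(\bar\sR+\sR_0+\delta)}$. It follows that $\|P_{Z^N}-Q_Z^{\otimes N}\|_1$ has negligible mean.

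\subsection{Leakage}

For each codebook, apply Lemma~\ref{lem:guess} three times with $x=n\delta$. Except with negligible probability,
\begin{align}
P(A^n|Y^n,C)&\ge2^{-n\delta}|\mc A|^{N-n}\prod_{i\le N}Q(A_i|\hat W_i,Y_i),\label{eq:l1}\\
P(Y^n|C)&\ge2^{-n\delta}|\mc Y|^{N-n}\prod_{i\le N}Q(Y_i),\label{eq:l2}\\
P(M|A^n,Y^n,C)&\ge2^{-n\delta}\mathbf 1\{M=\hat M\}.\label{eq:l3}
\end{align}
Since $W_{1,i}$ is a function of $(C,M,A^{i-1})$, we also have
\[
P(M,A^n,Y^n|C)\le|\mc M|^{-1}\prod_{i\le N}Q(A_i,Y_i|W_{1,i}).
\]
When decoding is correct, dividing by \eqref{eq:l2} and \eqref{eq:l3} gives
\begin{equation}\label{eq:l4}
P(A^n|Y^n,C)\le2^{2n\delta}|\mc Y|^{n-N}\,2^{-N\bar\sR}\prod_{i\le N}\frac{Q(A_i,Y_i|W_{1,i})}{Q(Y_i)} .
\end{equation}
Replace $\hat W^N$ by $W^N$ in \eqref{eq:l1}, and apply Chernoff's bound under $\bar\prob$ to the products in \eqref{eq:l1} and \eqref{eq:l4}. By \eqref{eq:id2}, the two bounds have the same exponent. Hence, except with negligible probability,
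\[
-\tfrac1n\log P(A^n|Y^n,C)=H(A|W,Y)+O(\theta),
\]
where the implied constant depends only on $|\mc Z|$. For small $\theta$ this gives $|\Lambda-\sE|\le\varepsilon$.

By \eqref{eq:pbounds}, $1-\ps$ has negligible mean, and choosing one codebook proves (b). Finally, $\Lambda\le H(A)$, and Lemma~\ref{lem:guess} gives $P(\Lambda<H(A)-\log|\mc A|-x)\le2^{-nx}$ for all $x>0$. So $|\E[\Lambda]-\sE|\le2\varepsilon$ for large $n$. Using $\varepsilon/2$ in place of $\varepsilon$ proves the direct part of (a).

\subsection{Zero capacity}\label{app:zero}

Suppose that all laws in $\mathbb L$ have the same $Y$-marginal. Then $I(W_1;Y)=0$, and
\[
0\le\sR\le\bar\sR=I(W_1;Y)-I(W_2;A|W_1,Y)
\]
forces $\sR=0$ and $I(W_2;A|W_1,Y)=0$. With $W_2-(W_1,A)-U$, this gives $W_2-(W_1,Y)-U$, and hence $V-(W_1,Y)-U$. So \eqref{eq:gfact} and \eqref{eq:gen} still hold when $W_2$ is replaced by a constant. Use the code above with $|\mc M|=|\mc K|=1$ and no hash. The decoder knows $W^N$ from $C$, and $\prob=\bar\prob$. The proofs of coordination and leakage apply unchanged.

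\section{Converse proof of Theorem~\ref{th:gen}}\label{app:conv}

Suppose that the conclusion of (c) fails. Then there is a sequence of $(n,\varepsilon)$-codes with $n\to\infty$, $\varepsilon\to0$ and $\tau:=\log(1/\ps)=o(n)$. We show that the tuple belongs to $\mc R$.

\subsection{Change of measure}

Put $O=(M,C)$. The law induced by a code has the form
\begin{equation}\label{eq:prod}
P(o,u^n,v^n)=P(o)\prod_{i=1}^n\mu_i(u_i|o,a^{i-1})\,h(v^n|y^n,c),\qquad\mu_i(\cdot|o,a^{i-1})\in\mathbb L .
\end{equation}
Define
\[
\tilde P(o,z^n)=\frac{P(o,z^n)\,\mathbf 1_{\mc G}}{\ps}\min\Big\{1,\frac{Q_Z^{\otimes\ell}(z^\ell)}{P(\mc G,Z^\ell=z^\ell)}\Big\}.
\]
By \eqref{eq:p}, this is a distribution supported on $\mc G$. It satisfies $\tilde P\le P/\ps$ and $\tilde P_{Z^\ell}\le Q_Z^{\otimes\ell}/\ps$, so
\begin{equation}\label{eq:div}
D(\tilde P\|P)\le\tau,\qquad D(\tilde P_{Z^\ell}\|Q_Z^{\otimes\ell})\le\tau .
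\end{equation}
From now on, all quantities without the subscript $Q$ are computed under $\tilde P$. Let $T$ be uniform on $[n]$ and independent of the rest, and set
\[
Z=Z_T,\qquad W_1=(T,O,A^{T-1}),\qquad W_2=Y_{T+1}^n .
\]
The second bound in \eqref{eq:div} implies $\sum_{i\le\ell}D(\tilde P_{Z_i}\|Q_Z)\le\tau$. So $\tilde P_{Z_i}$ is supported in the support of $Q_Z$ for $i\le\ell$, and the law of $Z$ tends to $Q_Z$ by Pinsker's inequality. The same bound gives
\begin{equation}\label{eq:HZ}
H(Z^n)\ge H(Z^\ell)\ge\sum_{i\le\ell}\E\big[-\log Q_Z(Z_i)\big]-\tau=nH_Q(Z)-o(n).
\end{equation}

\subsection{Approximate Markov chains}

\begin{lemma}\label{lem:indep}
Suppose that under $P$ the variables $N_1,\dots,N_k$ are independent given $G$, and that the conditional law of $N_i$ depends only on a function $G_i$ of $G$. Then, under $\tilde P$,
\[
\sum_iH(N_i|G_i)-H(N^k|G)\le\tau .
\]
\end{lemma}
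\begin{IEEEproof}
Entropy is at most cross-entropy, so the left side is at most $D(\tilde P_{N^k|G}\|P_{N^k|G}|\tilde P_G)\le D(\tilde P\|P)$.
\end{IEEEproof}

\textbf{The encoder.} By \eqref{eq:prod}, the chain rule and convexity,
\[
\sum_iD\big(\tilde P_{U_i|OA^{i-1}}\,\|\,\mu_i\,|\,\tilde P_{OA^{i-1}}\big)\le\tau .
\]
Writing $\mathrm{dist}$ for the $\ell_1$-distance, Pinsker's inequality gives
\begin{equation}\label{eq:mk1}
\E\big[\mathrm{dist}(\tilde P_{U|W_1},\mathbb L)\big]\to0 .
\end{equation}

\textbf{The variable $W_2$.} By \eqref{eq:prod}, Lemma~\ref{lem:indep} applies to $U^n$ with $G=(O,A^n)$ and $G_i=(O,A^i)$. Expanding $H(U^n|O,A^n)$ backwards in time, we obtain
\begin{equation}\label{eq:future}
\sum_iI(U_i;A_{i+1}^n,Y_{i+1}^n|O,A^i)\le\tau .
\end{equation}
In particular,
\begin{equation}\label{eq:mk2}
I(W_2;U|W_1,A)\le\tau/n .
\end{equation}

\textbf{The equivocation.} Expanding $H(A^i,Y_i^n|O)$ in two ways gives
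\[
H(A^{i-1},Y_i^n|O)+H(A_i|O,A^{i-1},Y_i^n)=H(A^i,Y_{i+1}^n|O)+H(Y_i|O,A^i,Y_{i+1}^n).
\]
The sum over $i$ telescopes to a form of Csisz\'ar's sum identity:
\begin{equation}\label{eq:tele}
H(Y^n|O)=H(A^n|O)+nH(Y|A,W)-nH(A|W,Y).
\end{equation}
Since $H(A^n|O,Y^n)=H(A^n|O)+H(Y^n|O,A^n)-H(Y^n|O)$, it follows that
\begin{equation}\label{eq:equiv}
nH(A|W,Y)-H(A^n|O,Y^n)=\sum_iI(Y_i;A_{i+1}^n|O,A^i,Y_{i+1}^n)\in[0,\tau],
\end{equation}
where the upper bound comes from \eqref{eq:future}.

\textbf{The action.} Lemma~\ref{lem:indep} with $k=1$ and $N_1=V^n$ gives $I(V^n;A^n|O,Y^n)\le\tau$. With \eqref{eq:equiv}, this yields
\[
H(A^n|O,Y^n,V^n)\ge nH(A|W,Y)-2\tau .
\]
The lemma also applies to $U^n$ with $G=(O,A^n,Y^n,V^n)$ and $G_i=(O,A^i,Y_i)$. Thus
\[
H(U^n|O,A^n,Y^n,V^n)\ge\sum_iH(U_i|O,A^i,Y_i)-\tau\ge nH(U|A,W,Y)-\tau .
\]
Adding the two bounds gives $H(U^n|O,Y^n,V^n)\ge nH(U|W,Y)-3\tau$. By the chain rule, the left side is at most $nH(U|W,Y,V)$. Hence
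\begin{equation}\label{eq:mk3}
I(U;V|W,Y)\le3\tau/n .
\end{equation}

\subsection{Information constraints}

Under $\tilde P$, the message is a function of $(Y^n,C)$.

\textbf{Leakage.} The entropy $H(A^n|O,Y^n)=H(A^n|Y^n,C)$ differs from $\E[-\log P(A^n|Y^n,C)]$ by a conditional divergence, which lies in $[0,\tau]$. Since $\tilde P$ is supported on $\mc G$,
\begin{equation}\label{eq:cE0}
H(A^n|O,Y^n)=n(H_Q(A)-\sE)+o(n).
\end{equation}
With \eqref{eq:equiv}, we get
\begin{equation}\label{eq:cE}
H(A|W,Y)\to H_Q(A)-\sE .
\end{equation}

\textbf{Rate.} By \eqref{eq:div},
\[
\log|\mc M|-\tau\le H(M|C)=I(M;Y^n|C)\le nH(Y)-H(Y^n|O).
\]
Since $H(A^n|O)=nH(A|W_1)$, identity \eqref{eq:tele} reads $H(Y^n|O)=nH(Y|W)+nI(W_2;A|W_1)$. Therefore
\begin{equation}\label{eq:cR}
H(Y|W)+I(W_2;A|W_1)\le H_Q(Y)-\sR+o(1).
\end{equation}

\textbf{Common randomness.} We have
\[
\log|\mc C|\ge I(C;Z^n|Y^n)=H(Z^n)-H(Y^n)-H(Z^n|O,Y^n).
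\]
Here $H(Y^n)\le nH(Y)$, and $H(Z^n|O,Y^n)\le nH(Z|W,Y)$ by the chain rule. With \eqref{eq:HZ}, this gives
\begin{equation}\label{eq:cC}
H(Z|W,Y)\ge H_Q(Z|Y)-\sR_0-o(1).
\end{equation}

\subsection{Cardinality bound and conclusion}

Consider the six left-hand sides of \eqref{eq:mk1}, \eqref{eq:mk2}, \eqref{eq:mk3}, \eqref{eq:cE}, \eqref{eq:cR} and \eqref{eq:cC}. Each is an average over $w_1$ of a function of the conditional law of $(W_2,Z)$.

Fix $w_1$ and the law of $Z$ given $w_1$. Then the first function is fixed. Up to additive constants, the other five are averages over $w_2$ of functions of the law of $Z$ given $(w_1,w_2)$. By Carath\'eodory's theorem, $|\mc Z|+5$ values of $w_2$, suitably reweighted, preserve these five averages and the law of $Z$ given $w_1$. Relabel these values by $[|\mc Z|+5]$. In the same way, $|\mc Z|+6$ values of $w_1$ preserve the six quantities and the law of $Z$.

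On these fixed alphabets the six quantities are continuous, and a subsequence of the joint laws converges. The limit has marginal $Q_Z$. It factorizes as \eqref{eq:gfact} by \eqref{eq:mk1}, \eqref{eq:mk2} and \eqref{eq:mk3}, because $\mathbb L$ is closed. It satisfies \eqref{eq:gen} by \eqref{eq:cE}, \eqref{eq:cR} and \eqref{eq:cC}. This proves (c). The same reduction, applied to any distribution \eqref{eq:gfact}, proves the cardinality bound.

For the converse part of (a), take codes as in Definition~\ref{def:ach} and repeat the argument with $\mc G=\{\hat M=M\}$. Then $\ps\ge1-2\varepsilon$, and only \eqref{eq:cE0} needs a new justification. We can write $P=\ps\tilde P+(1-\ps)P'$ for some distribution $P'$. So the values of $H(A^n|Y^n,C)$ under $P$ and $\tilde P$ differ by at most $1+2\varepsilon n\log|\mc A|$. Now \eqref{eq:cE0} follows from the constraint on the mean of $\Lambda$ under $P$.

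\section{Proofs of Theorem~\ref{th:main} and of its consequences}\label{app:deduce}

\subsection{Proof of Theorem~\ref{th:main}}
Apply Theorem~\ref{th:gen} with $F$ constant, so that \eqref{eq:gfact} is \eqref{eq:fact}. Under \eqref{eq:fact},
\begin{align*}
I(W;Y)-I(W_2;S|W_1)&=I(W_1,S;Y)-I(S;W,Y),\\
I(W;Z|Y)&=I(S;W,Y)-I(S;Y)+I(W;X,V|S,Y).
\end{align*}
Thus \eqref{eq:gen} is the case $\sE=I(S;W,Y)$ of \eqref{eq:m1}--\eqref{eq:m3}.

Conversely, assume \eqref{eq:m1}--\eqref{eq:m3}. Append to $W_2$ the output of an independent erasure channel with input $S$. This preserves \eqref{eq:fact}, $I(W_1,S;Y)$ and $I(W;X,V|S,Y)$. As the erasure probability goes from one to zero, $I(S;W,Y)$ increases continuously to $H(S)$. For some erasure probability it equals $\sE$, and then \eqref{eq:gen} holds.

\subsection{Proof of Corollary~\ref{cor:emp}}
For the direct part, apply Theorem~\ref{th:main}(b) with $\sR_0$ large and tolerance $\varepsilon/8$. By \eqref{eq:pbounds} and Chernoff's bound, $\mc G'$ fails with negligible probability. Fix the best value of $C$. This does not change the realized leakage \eqref{eq:Lambda}.

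For the converse, use Appendix~\ref{app:conv} with $\tilde P=P(\cdot|\mc G')$ and $\tau=-\log P(\mc G')$. The law of $Z_T$ is the mean empirical distribution, so it tends to $Q_Z$. Apart from this fact, the second bound in \eqref{eq:div} was used only for the constraint on $\sR_0$.

\subsection{Proof of Corollary~\ref{cor:sc}}
Take $F=X$ and $\sR=0$ in Theorem~\ref{th:gen}. For achievability, the encoder generates $M$ privately. For the converse, omit \eqref{eq:cE0} and \eqref{eq:cE}, which are the only steps that use the leakage.

\subsection{Proof for Example~\ref{ex:bsc}}
Since $V=S$, the source is a function of $(W,Y)$. The channel has full support and $Y-X-(S,W)$, so $S$ is a function of $W$. Hence
\[
I(W;Y)\ge I(W_2;S,X|W_1)\ge H(S),\qquad I(W;S,X,V|Y)=H(S)+H(Y|W)-H(X|W).
\]
The first relation says that $H(Y|W)\le h_b(p*q)$. Write $H(X|W)=h_b(r)$ with $r\le\frac12$. Mrs.\ Gerber's lemma~\cite{WZ} states that $H(Y|W)\ge h_b(p*r)$, so $r\le q$. The function $h_b(p*r)-h_b(r)$ is nonincreasing on $[0,\frac12]$. Therefore \eqref{eq:R0} is at least
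\[
H(S)+h_b(p*q)-h_b(q)=1-h_b(q).
\]
Equality holds when $W_2=S$, $W_1$ is a uniform bit, and $X$ is $W_1$ flipped with probability $q$.

In the bounds of~\cite{CLLB}, $S$ is again a function of $(W,Y)$. The outer bound is thus at least $H(S)$, with equality for the feasible choice $W=S$. The inner bound equals $H(X|Y)+I(W;S|X,Y)=h_b(p)+H(S)$. Finally, $h_b(q)<h_b(p*q)<h_b(p)+h_b(q)$.

\section{Proof of Theorem~\ref{th:memory}}\label{app:memory}

\subsection{The code}
The state takes each of the values $\pm1$ with probability $p/2$, and is $0$ otherwise. The input is $X=(X',X'')\in\{\pm1\}\times\{0,\pm1\}$, and the output is $Y=X''$.

Divide time into frames of length $m$, and index the symbols of a frame by $[m]$. At the start of a frame the encoder draws a fair sign $\omega$, and it sets $X_i'=\omega$ throughout the frame. At the end, let $V_0$ be the first nonzero state of the frame, or $\omega$ if there is none. For $i\in[m]$, put
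\[
V_i=S_i\ \text{ if }S_i\ne0,\qquad V_i=V_{i-1}\ \text{ otherwise}.
\]
In the next frame, the encoder describes $V^m$ as follows. It sends $X_1''=V_1$. For $i\ge2$, it sends $X_i''=V_i$ if $V_i\ne V_{i-1}$, and $X''_i=0$ otherwise. In the first frame it sends $X''_i=0$. The receiver recovers and plays these actions, except at $O(m)$ final instants.

From the second frame on, the frames form a stationary sequence in which nonadjacent terms are independent. So the empirical distribution converges in probability to some $Q_{SXYV}$, which we take as the target. Under $Q$,
\begin{equation}\label{eq:props}
V=S\ \text{ whenever }S\ne0,\qquad Q(V\ne X')\le mp,\qquad Q(Y\ne0)\le\frac1m+p .
\end{equation}
Each output frame is in bijection with the preceding action frame, and the pairs $(S^m,V^m)$ are i.i.d.\ across frames. Hence $\frac1nI(S^n;Y^n)\to\sE:=\frac1mI(S^m;V^m)>0$, which proves (i).

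Let $q\le m^2p^2$ be the probability that a frame contains at least two nonzero states. Outside this event $V^m$ is constant, so $H(V^m)\le1+h_b(q)+mq$. Also $H(V^m|S^m)=(1-p)^m\ge1-mp$. Therefore, for fixed $m$,
\begin{equation}\label{eq:Eup}
\sE\le p+q+h_b(q)/m=p(1+o(1))\qquad\text{as }p\to0 .
\end{equation}

\subsection{The single-letter bound}
Under the hypotheses of (ii),
\[
I(V;S,X|W_1)\le I(W_2,Y;S,X|W_1)\le I(W;Y)+H(Y|W)=H(Y).
\]
Hence $H(V|W_1)\le\eta:=H(Y)+H(V|X')$.

Let $\pi=Q(V=1|W_1)$. We expand $I(S;V|W_1)$ as an average of divergences over $(S,W_1)$ and keep only the terms with $S=\pm1$. Since $W_1$ is independent of $S$, the first property in \eqref{eq:props} gives
\[
I(S;W,Y)\ge I(S;V|W_1)\ge\frac p2\,\E\Big[\log\frac1{\pi(1-\pi)}\Big]\ge\frac p2\log\frac4\eta .
\]
The last step uses $h_b(\pi)\ge4\pi(1-\pi)$ and Jensen's inequality. By \eqref{eq:props}, $\eta$ is arbitrarily small if $m$ is large and $p$ is then small enough. Comparing with \eqref{eq:Eup} proves (ii).

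\section{Proof of Theorem~\ref{th:noncausal}}\label{app:noncausal}

\subsection{The code}
The source is $S=(\Pi,\Sigma)$. Here $\Pi$ is a uniform ordered pair of distinct elements of $[5]$, and $\Sigma$ is uniform on $[5]$ and independent of $\Pi$. Let $\phi(\Pi,\Sigma)$ be the first entry of $\Pi$ that differs from $\Sigma$.

The input is $X=(X',X'')\in[5]^2$. The outputs $Y'$ and $Y''$ equal $X'$ and $X''$ with probabilities $\alpha$ and $\beta$, independently, and are erased otherwise. The parameters $\alpha,\beta\in(0,1)$ are chosen at the end.

Given two source symbols $(\Pi,\Sigma)$ and $(\tilde\Pi,\tilde\Sigma)$, the encoder sends
\[
X=\big(\tilde\Sigma,\phi(\tilde\Pi,\Sigma)\big),\qquad\tilde X=\big(\Sigma,\phi(\Pi,\tilde\Sigma)\big).
\]
The receiver swaps the two outputs, so that $V=\tilde Y$ and $\tilde V=Y$. By symmetry both instants have the same law $Q_{SXYV}$, and (i) follows from the law of large numbers.

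Write $V=(V',V'')$. Then $V'$ reveals $\Sigma$ with probability $\alpha$, and $V''$ reveals $G:=\phi(\Pi,X')$ with probability $\beta$. The variables $X'$, $X''$ and $G$ are each uniform on $[5]$, and $H(G|\Pi)=h_b(1/5)$.

\subsection{Splitting the information constraint}
Let $W$ be as in (ii). We may assume that $V$ is a function of $W$. Indeed, the event that both $Y'$ and $Y''$ are erased is independent of $(S,X,W)$, and under $Q$ it is independent of $(S,X,V)$. So if $V^\circ$ is drawn from $Q_{V|WY}(\cdot|W,\text{both erased})$, then $(S,X,Y,V^\circ)$ has law $Q$. Replacing $W$ by $(W,V^\circ)$ changes neither $I(W;Y)$ nor $I(W;S)$.

Put $W'=(W,\Sigma)$ and $W''=(W,Y')$. The outputs $Y'$ and $Y''$ are independent, and so are $\Pi$ and $\Sigma$. By the chain rule, in which the term $I(\Sigma;Y'|W)$ cancels,
\begin{align}
I(W;Y)-I(W;S)&=\big[I(W';Y')-I(W';\Pi)\big]+\big[I(W'';Y'')-I(W'';\Sigma)\big]\nonumber\\
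&=\big[\alpha I(W';X')-I(W';\Pi)\big]+\big[\beta I(W'';X'')-I(W'';\Sigma)\big].\label{eq:split}
\end{align}

For a distribution $r$ and $a\in(0,1)$, let
\[
\mathsf H_a(r)=-\frac1a\log\|r\|_{1/(1-a)} .
\]
This is the R\'enyi entropy of order $1/(1-a)$, and it tends to $H(r)$ as $a\to0$. By H\"older's inequality, every nonnegative vector $q$ with $\sum_jq_j\le1$ satisfies
\begin{equation}\label{eq:holder}
\sum_jr_jq_j^a\le2^{-a\mathsf H_a(r)} .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\Theta,N,W$ be random variables, and suppose that $N\in\mc N_\Theta$ almost surely, for some sets $\mc N_\theta$. Then
\[
I(W;\Theta)+aH(N|W)\ge-\log\max_{q}\ \E\Big[\max_{x\in\mc N_\Theta}q(x)^a\Big],
\]
where $q$ ranges over the distributions on the alphabet of $N$.
\end{lemma}
\begin{IEEEproof}
Given $W=w$, let $q$ be the conditional law of $N$. The contribution of $w$ to the left side is the conditional mean of $-\log\big(P(\Theta)q(N)^a/P(\Theta|w)\big)$. Bound $q(N)$ by its maximum on $\mc N_\Theta$ and apply Jensen's inequality.
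\end{IEEEproof}

\textbf{First bracket.} Whether $V''$ is erased is a function of $W'$ and is independent of $(\Pi,X')$, so we may condition on it. If $V''$ is erased, the bracket is at most $\alpha\log5$. Otherwise $G$ is a function of $W'$, and the bracket equals
\[
\alpha\log5-I(G;\Pi)-\big[I(W';\Pi|G)+\alpha H(X'|W')\big].
\]
Given $G=g$, we have $X'\ne g$. Moreover, each of the four pairs $\Pi=(u,g)$ has conditional probability $1/20$ and forces $X'=u$. Apply Lemma~\ref{lem:dual} given $G=g$, with $\Theta=\Pi$ and $N=X'$. The expectation in the lemma is
\[
\frac45\max_{u\ne g}q(u)^\alpha+\frac1{20}\sum_{u\ne g}q(u)^\alpha .
\]
We bound it by \eqref{eq:holder} with $r'=(\frac{17}{20},\frac1{20},\frac1{20},\frac1{20})$. So the first bracket of \eqref{eq:split} is at most
\begin{equation}\label{eq:b1}
\alpha\log5-\beta\big[\log5-h_b(1/5)+\alpha\mathsf H_\alpha(r')\big].
\end{equation}

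\textbf{Second bracket.} Condition in the same way on whether $V'$ is erased. If it is not, then $\Sigma$ is a function of $W''$, and the bracket is at most $(\beta-1)\log5$. If it is, apply Lemma~\ref{lem:dual} with $\Theta=\Sigma$ and $N=X''$, using $X''\ne\Sigma$. If $q_1\ge q_2$ are the two largest values of $q$, the expectation is $\frac45q_1^\beta+\frac15q_2^\beta$. By \eqref{eq:holder} with $r''=(\frac45,\frac15)$, the second bracket is at most
\begin{equation}\label{eq:b2}
\beta\log5-\alpha\log5-(1-\alpha)\beta\,\mathsf H_\beta(r'').
\end{equation}

\subsection{Conclusion}
Adding \eqref{eq:b1} and \eqref{eq:b2} gives
\[
I(W;Y)-I(W;S)\le\beta\big[h_b(1/5)-\alpha\mathsf H_\alpha(r')-(1-\alpha)\mathsf H_\beta(r'')\big].
\]
We have $H(r')>0.84$ and $H(r'')=h_b(1/5)<0.73$. Choose $\alpha$ so small that $\mathsf H_\alpha(r')>h_b(1/5)$. As $\beta\to0$, the bracket tends to $\alpha[h_b(1/5)-\mathsf H_\alpha(r')]<0$. Hence (ii) holds for all small enough $\beta$. For instance, $\alpha=1/20$ and $\beta=1/100$ make the bracket smaller than $-0.002$.

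\end{document}
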